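\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[title]{appendix}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{reminder}{Reminder}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Sharp convergence of the $\frac1N$ expansion\\ for Gaussian $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\beta>0$ and every entire test function of order two and type $\sigma$, we prove that the $1/N$ expansion of the mean linear statistic of the Gaussian $\beta$-ensemble converges for $N>2\sigma\max(1,2/\beta)$. This threshold is exact for almost every dilation of each even test function. Conversely, if convergence holds locally uniformly under affine changes of variable, then the test function is entire of order two and finite type. Finally, for every one-cut regular unitary invariant ensemble with a polynomial potential of degree at least four, the expansion diverges already for polynomial test functions.
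\end{abstract}

\section{Introduction}

For $\beta>0$, the Gaussian $\beta$-ensemble is the probability measure on $\R^N$ with density proportional to
\[ \prod_{i<j}|\lambda_i-\lambda_j|^\beta \exp\Big(-\frac{\beta N}{4}\sum_{i=1}^N\lambda_i^2\Big)~. \]
The values $\beta=1,2,4$ give the eigenvalues of the GOE, GUE and GSE. Let $p_N$ be the mean eigenvalue density, so that $\frac1N\E\sum_i f(\lambda_i)=\int f p_N\dd x$. As $N\to\infty$ it tends to the semi-circle law on $[-2,2]$, and for regular $f$ the corrections form an asymptotic series
\begin{equation}\label{eq:series}
\int f(x)p_N(x)\dd x\sim\sum_{j=0}^\infty\frac{\alpha_j(f)}{N^j}~.
\end{equation}
For the GUE only even $j$ occur, and \eqref{eq:series} is due to Ercolani and McLaughlin \cite{EM}, with a second proof by Haagerup and Thorbj\o rnsen \cite{HT}. Borot and Guionnet \cite{BG} treated all $\beta$ and all one-cut regular potentials; see also \cite{APS}. Asymptotic expansions for smooth functions of several matrices can be found in \cite{CGV,CN}.

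We ask when \eqref{eq:series} is an equality. For $f(z)=\sum_n c_nz^n$ holomorphic near the origin, put
\begin{equation}\label{eq:type}
\sigma_f=\limsup_{n\to\infty}\big(\Gamma(\tfrac n2+1)\,|c_n|\big)^{2/n}\in[0,\infty]~.
\end{equation}
If $f$ is entire, this is its type at order two, $\limsup_{|z|\to\infty}|z|^{-2}\log^+|f(z)|$ (see \cite[Section I.2]{Lev}). Otherwise $\sigma_f=\infty$. Kopelevitch \cite{K} proved that for the GUE the series converges to the integral if $\sigma_f<\infty$ and $N$ exceeds an unspecified $N_0(\sigma_f)$. He asked about other spectral characteristics, $\beta$-ensembles, and unitary invariant ensembles. Naprienko \cite{Nap} deduced convergent series for the GOE and GSE. His threshold is also unspecified, and the terms of his series depend on $N$ through an auxiliary differential equation.

\medskip
In Section~\ref{s:moments} we estimate the moments of $p_N$ as polynomials in $1/N$. In Section~\ref{s:radius} we use these estimates to find the radius of convergence. Throughout the paper
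\[ \kappa=\max(1,2/\beta)~. \]

\begin{Thm}\label{t:main}
Let $\beta>0$ and let $f$ be entire with $\sigma_f<\infty$. For every $N>2\kappa\sigma_f$,
\[ \int f(x)p_N(x)\dd x=\sum_{j=0}^\infty\frac{\alpha_j(f)}{N^j}~, \]
and the series converges absolutely. More generally, $\E\prod_{s=1}^n\frac1N\sum_i f_s(\lambda_i)$ is the sum of an absolutely convergent power series in $1/N$ for $N>2\kappa(\sigma_{f_1}+\dots+\sigma_{f_n})$.
\end{Thm}

For the GUE the condition reads $N>2\sigma_f$. The next theorem shows that the threshold is exact for every $\beta$. Since $p_N$ is even, nothing is lost by taking $f$ even.

\begin{Thm}\label{t:radius}
Let $\beta>0$, and let $f$ be even and holomorphic in $|z|<R$, where $0<R\le\infty$. Put $f_r(z)=f(rz)$. For almost every $r\in(0,R/2)$,
\[ \limsup_{j\to\infty}|\alpha_j(f_r)|^{1/j}=2\kappa\sigma_{f_r}=2\kappa r^2\sigma_f~. \]
In particular, if $\sigma_f=\infty$, the radius of convergence is zero for almost every $r$.
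\end{Thm}

\begin{rmk}
The function $e^{\sigma x^2}$ is integrable against $p_N$ exactly when $N>4\sigma/\beta$. For $\beta\le2$, Theorem~\ref{t:main} covers this whole range. For $\beta>2$, Theorem~\ref{t:radius} exhibits a window $4\sigma_f/\beta<N<2\sigma_f$ in which the integral is finite but the series typically diverges.
\end{rmk}

In Section~\ref{s:converse} we prove a converse which assumes no regularity of $f$. Odd functions show that a converse has to involve more than one integral, so we vary the centre and the width of the ensemble:
\[ \Phi_N(a,r)=\int f(a+rx)p_N(x)\dd x~,\qquad (a,r)\in\R\times(0,\infty)~. \]

\begin{Thm}\label{t:converse}
Let $\beta>0$, and let $f\colon\R\to\mathbb C$ be measurable with $|f(x)|\le Ce^{Cx^2}$. The following are equivalent.
\begin{itemize}
\item[\textup{(a)}] $f$ agrees almost everywhere with an entire function, and $\sigma_f<\infty$.
\item[\textup{(b)}] On each compact subset of $\R\times(0,\infty)$ there is a constant $B$ such that $\Phi_N(a,r)=\sum_j b_j(a,r)N^{-j}$ for $N>B$, with $|b_j(a,r)|\le B^{j+1}$.
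\end{itemize}
If $\beta$ is an even integer, as for the GUE, they are also equivalent to the following.
\begin{itemize}
\item[\textup{(c)}] For each $(a,r)$ in some non-empty open set there is a convergent power series in $1/N$ whose sum is $\Phi_N(a,r)$ for all large $N$. No uniformity is required.
\end{itemize}
\end{Thm}

Section~\ref{s:potential} concerns hermitian matrices with density proportional to $e^{-N\Tr V(X)}$, where $V$ is a real polynomial of even degree $d$ with positive leading coefficient. We assume that $V$ is one-cut regular, and we normalize it by an affine change of variable. That is, its equilibrium measure is
\[ \mathrm d\mu_V=\frac1{2\pi}M(x)\sqrt{4-x^2}\dd x\quad\text{on }[-2,2]~, \]
where the polynomial $M$ is positive on $[-2,2]$, and $V(x)-2\int\log|x-y|\dd\mu_V(y)$ attains its minimum only on $[-2,2]$. Strictly convex potentials are of this kind. By \cite{BG}, the moments of the mean density $p_N^V$ have asymptotic expansions
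\begin{equation}\label{eq:Vseries}
\mu_k(N)=\int x^kp_N^V(x)\dd x\sim\sum_{g=0}^\infty\frac{\mu_{k,g}}{N^{2g}}~.
\end{equation}

\begin{Thm}\label{t:potential}
If $d\ge4$, then for infinitely many $k$ the series \eqref{eq:Vseries} has radius of convergence zero.
\end{Thm}

Thus, among these ensembles, the theorem of \cite{K} holds for the GUE alone. Factorial growth of genus expansions is generally expected. It is familiar for formal models with positive weights \cite{Ey2}, and Borot, Eynard and Giacchetto \cite{BEG} proved general factorial upper bounds, together with some lower bounds. For resolvents, divergence occurs even in the GUE. The content of Theorem~\ref{t:potential} is divergence for polynomials, with no exceptional potentials.

Two cases remain open here: condition (c) when $\beta$ is not an even integer, and the analogue of Theorem~\ref{t:potential} for $\beta\ne2$. Below, $C$ and $c$ denote positive constants which may change from line to line.

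\section{Moments of the Gaussian $\beta$-ensemble}\label{s:moments}

This section collects the properties of the moments which are needed for Theorems~\ref{t:main}--\ref{t:converse}.

\subsection{Positivity and duality}

Let $t_k=\frac1N\sum_i\lambda_i^k$. For $\kk=(k_1,\dots,k_n)\in\mathbb N_0^n$ let $t_\kk=t_{k_1}\cdots t_{k_n}$ and $|\kk|=k_1+\dots+k_n$. The next lemma is known from the enumeration of maps \cite{LaC}, and so is the duality $\beta\leftrightarrow4/\beta$ which it implies \cite{DE2,WF}. We recall the proof because we shall use the recursion.

\begin{Lemma}\label{l:positive}
There are polynomials $P_\kk(u,v)$ with non-negative coefficients, independent of $\beta$ and $N$, such that
\[ \E\,t_\kk=P_\kk(u,v)\qquad\text{for}\quad u=\frac{2/\beta-1}{N}~,\quad v=\frac{2}{\beta N^2}~. \]
If $|\kk|$ is odd then $P_\kk=0$. Each monomial $u^pv^q$ of $P_\kk$ has $p+2q\le|\kk|/2+n-1$.
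\end{Lemma}

\begin{proof}
Factors $t_0=1$ may be dropped. For $k\ge1$ and $\mathbf l$ with positive entries, integration by parts along the vector field $\sum_i\lambda_i^{k-1}\partial_{\lambda_i}$ gives
\begin{equation}\label{eq:loop}
\E\,t_kt_{\mathbf l}=\sum_{i=0}^{k-2}\E\,t_it_{k-2-i}t_{\mathbf l}+(k-1)u\,\E\,t_{k-2}t_{\mathbf l}+v\sum_s l_s\,\E\,t_{k+l_s-2}\prod_{s'\ne s}t_{l_{s'}}~.
\end{equation}
Define $P_\kk$ by this recursion. Each term on the right lowers $|\kk|$ by two, and the three kinds of terms change $n$ by $1$, $0$ and $-1$. All the claims follow by induction.
\end{proof}

In particular $\int x^{2k}p_N\dd x=m_k(1/N)$ for a polynomial
\[ m_k(h)=\sum_{j=0}^k m_{k,j}h^j~. \]
We introduce the majorant
\[ P^+_\kk(h)=P_\kk\big(|2/\beta-1|h,\ 2h^2/\beta\big)~. \]
All contributions to a given power of $h$ in $m_k$ have the same sign, so $P^+_{2k}(h)=\sum_j|m_{k,j}|h^j$. Put $\beta^*=\min(\beta,4/\beta)$ and $h_0=\max(1,\beta/2)$, and write $\E^*_N$ for the expectation in the $\beta^*$-ensemble of size $N$. Substituting into Lemma~\ref{l:positive}, we find
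\begin{equation}\label{eq:dual}
P^+_\kk(h_0/N)=\E^*_N\,t_\kk~,\qquad 2/\beta^*=\kappa h_0~.
\end{equation}

\subsection{Bounds on the coefficients}

\begin{Lemma}\label{l:tail}
For every $\rho>2$ there are $c,C>0$ such that, for all $N$,
\[ \int_{|x|>\rho}e^{cNx^2}p_N(x)\dd x\le Ce^{-cN}~. \]
\end{Lemma}

\begin{proof}
By \cite{DE}, the $\lambda_i$ are distributed as the eigenvalues of a symmetric tridiagonal matrix with diagonal entries of law $N(0,\frac2{\beta N})$ and off-diagonal entries $\chi_{\beta i}/\sqrt{\beta N}$, $1\le i<N$. Chernoff's bound gives $\mathbb P(\chi_m>\sqrt m+y)\le e^{-y^2/2}$. Bounding the norm by the largest absolute row sum, we get
\[ \mathbb P\big(\max_i|\lambda_i|>2+3y\big)\le3Ne^{-\beta Ny^2/4}~,\qquad y>0~. \]
Hence $\mathbb P(|\lambda_1|>x)\le3Ne^{-2cNx^2}$ for $x\ge\rho$ and a suitable $c$. After integration by parts, the integral in question is at most $6Ne^{-cN\rho^2}$.
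\end{proof}

\begin{Lemma}\label{l:bounds}
\begin{itemize}
\item[\textup{(i)}] Fix $n\ge1$ and $h,s>0$ with $2\kappa hs<1$. Then $P^+_\kk(h)\le C\,k!\,s^{-k}$ for all $\kk\in\mathbb N_0^n$ with $|\kk|=2k$.
\item[\textup{(ii)}] Fix $\rho>2$. Then $|m_{k,j}|\le C^{j+1}j!\,\rho^{2k}$ for all $k$ and $j$.
\item[\textup{(iii)}] $\sum_j|m_{k,j}|h_0^j=(\kappa h_0)^k(2k-1)!!$.
\item[\textup{(iv)}] The degree $\nu_k$ of $m_k$ is $k-1$ if $\beta=2$ and $k$ is odd, and is $k$ otherwise. Moreover, $|m_{k,\nu_k}|\ge c^kk!$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Fix an integer $N$ with $y=hN/h_0\ge1$. By the degree bound, \eqref{eq:dual} and H\"older's inequality,
\[ P^+_\kk(h)\le y^{k+n-1}\E^*_N\,t_\kk\le y^{k+n-1}\E^*_N\,\lambda_1^{2k}\le y^{n-1}k!\,s^{-k}\,\E^*_N\,e^{sy\lambda_1^2}~. \]
The last expectation is finite, since $sy<N/(2\kappa h_0)=\beta^*N/4$.

(ii) Let $2<\rho_1<\rho$, and take $c$ from Lemma~\ref{l:tail} for $\beta^*$ and $\rho_1$. For $k\ge1$ and $N=\lceil k/c\rceil$ we have $x^{2k}\le e^{cNx^2}$, so $\E^*_N\,t_{2k}\le C\rho_1^{2k}$. By \eqref{eq:dual}, $|m_{k,j}|\le CN^j\rho_1^{2k}$. Now use $k^j\le j!\,\varepsilon^{-j}e^{\varepsilon k}$ with $e^\varepsilon=\rho^2/\rho_1^2$.

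(iii) This is \eqref{eq:dual} for $N=1$.

(iv) Write $\succeq$ for coefficientwise inequality. By \eqref{eq:loop}, $P_{(l,l')}\succeq l'vP_{l+l'-2}$ for $l,l'\ge1$. Applying \eqref{eq:loop} to $t_{2k}$, we obtain
\[ P_{2k}\succeq(k-1)(2k-3)\,vP_{2k-4}\quad(k\ge2)~,\qquad P_{2k}\succeq(1+u)P_{2k-2}\quad(k\ge1)~. \]
For even $k\ge2$ the first relation gives $|m_{k,k}|\ge(2/\beta)^{k/2}(k-1)!$. For odd $k$ the second gives $|m_{k,k}|\ge|2/\beta-1|\,|m_{k-1,k-1}|$ and $|m_{k,k-1}|\ge|m_{k-1,k-1}|$. Finally, $m_k$ is an even polynomial when $\beta=2$.
\end{proof}

\subsection{The asymptotic expansion}

If $f=\sum_nc_nz^n$ is holomorphic in a disc $|z|<R$ with $R>2$, we define
\begin{equation}\label{eq:alpha}
\alpha_j(f)=\sum_{k\ge j}c_{2k}m_{k,j}~.
\end{equation}
The sum converges absolutely by Lemma~\ref{l:bounds}(ii). Let us check that these are the coefficients in \eqref{eq:series}.

\begin{Lemma}\label{l:asymptotic}
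Suppose that such an $f$ is extended measurably from $(-R,R)$ to $\R$, with $|f(x)|\le Ce^{Cx^2}$. Then $\int fp_N\dd x=\sum_{j<J}\alpha_j(f)N^{-j}+O(N^{-J})$ for every $J$.
\end{Lemma}

\begin{proof}
Fix $2<\rho<R$. Let $K=\lfloor\sqrt N\rfloor$, and let $F$ be the Taylor polynomial of $f$ of degree $2K$. For large $N$ we have $|f-F|\le Ce^{-cK}$ on $[-\rho,\rho]$ and $|f-F|\le Ce^{Kx^2}$ elsewhere. By Lemma~\ref{l:tail},
\[ \int fp_N\dd x=\sum_{j\le K}N^{-j}\sum_{j\le k\le K}c_{2k}m_{k,j}+O(e^{-cK})~. \]
By Lemma~\ref{l:bounds}(ii), the inner sum is $\alpha_j(f)+O(e^{-cK})$ for $j<J$. The remaining terms are bounded by $\sum_{J\le j\le K}C^{j+1}j!\,N^{-j}=O(N^{-J})$.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:radius}}\label{s:radius}

\subsection{Convergence}

Let $f_i=\sum_lc_{i,l}z^l$ for $1\le i\le n$, and let $\sigma=\sum_i\sigma_{f_i}$. By \eqref{eq:type}, the function
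\[ F(z)=\prod_{i=1}^n\sum_l|c_{i,l}|z^l=\sum_lb_lz^l \]
has $\sigma_F\le\sigma$. Suppose that $h>0$ and $2\kappa h\sigma<1$, and choose $s$ with $\sigma<s<1/(2\kappa h)$. Lemma~\ref{l:bounds}(i) gives
\begin{equation}\label{eq:absolute}
\sum_\kk|c_{1,k_1}\cdots c_{n,k_n}|\,P^+_\kk(h)\le C\sum_kb_{2k}\,k!\,s^{-k}<\infty~,
\end{equation}
where $C$ depends only on $\beta,n,h,s$.

Now take $h=1/N$. Then $s<\beta N/4$, so $F(\max_i|\lambda_i|)\le C\exp(s\sum_i\lambda_i^2)$ is integrable. By dominated convergence, the expectation in Theorem~\ref{t:main} equals $\sum_\kk c_{1,k_1}\cdots c_{n,k_n}\E\,t_\kk$. By \eqref{eq:absolute} we may expand each $\E\,t_\kk$ in powers of $1/N$ and collect terms. For $n=1$ the resulting coefficients are \eqref{eq:alpha}. This proves Theorem~\ref{t:main}.\qed

\subsection{The exact radius}

We shall show that a bound on a set of dilations of positive measure spreads to all complex dilations. Arguments of this kind go back to Hartogs and Lelong \cite{Lel}.

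\begin{reminder}
Let $\Omega\subset\mathbb C$ be an open disc or rectangle. Let $E\subset\Omega\cap\R$ be a compact set of positive length, and let $K\subset\Omega$ be compact. The two-constants theorem (see \cite[Section 4.3]{Ran}) provides $\omega=\omega(\Omega,E,K)\in(0,1)$ such that
\begin{equation}\label{eq:two}
\sup_K|F|\le\big(\sup_E|F|\big)^\omega\big(\sup_\Omega|F|\big)^{1-\omega}
\end{equation}
for all bounded holomorphic $F$ on $\Omega$. Here $\omega$ is a lower bound for the harmonic measure of $E$ on a curve surrounding $E\cup K$. Since $E$ is not polar, for $\Omega=\{|z|<T\}$ one can take $\omega\to1$ as $T\to\infty$.
\end{reminder}

In the setting of Theorem~\ref{t:radius}, write $f=\sum_kd_kz^{2k}$, so that $\sigma:=\sigma_f=\limsup(k!\,|d_k|)^{1/k}$. Define
\[ A_j(t)=\sum_{k\ge j}d_km_{k,j}t^{k-j}~. \]
This function is holomorphic in $|t|<R^2/4$, and $\alpha_j(f_r)=r^{2j}A_j(r^2)$. If $\sigma<\infty$, then \eqref{eq:absolute} applied to $f(\sqrt T z)$ shows that
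\begin{equation}\label{eq:upper}
\limsup_{j\to\infty}\,\sup_{|t|\le T}|A_j(t)|^{1/j}\le2\kappa\sigma\qquad\text{for every }T>0~.
\end{equation}
So if the theorem fails, there are a number $0<b<2\kappa\sigma$ and a compact set $E\subset(0,R^2/4)$ of positive length such that
\begin{equation}\label{eq:onE}
\sup_E|A_j|\le Cb^j\qquad\text{for all }j~.
\end{equation}
We show that this is impossible.

\smallskip\noindent\emph{The case $\sigma<\infty$.}
Choose $b<b_1<2\kappa\sigma$ and put $T_0=1/(b_1h_0)$. Apply \eqref{eq:two} in a disc so large that $b^\omega(2\kappa\sigma)^{1-\omega}<b_1$. By \eqref{eq:upper} and \eqref{eq:onE}, $|A_j(t)|\le Cb_1^j$ for $|t|\le T_0$. Cauchy's inequality gives
\[ |d_k|\,|m_{k,j}|\,h_0^j\le C(b_1h_0)^jT_0^{j-k}=C(b_1h_0)^k~. \]
Sum over $j\le k$ and use Lemma~\ref{l:bounds}(iii) to get $|d_k|\,\kappa^k(2k-1)!!\le C(k+1)b_1^k$. Since $(2k-1)!!\ge2^kk!/(2k+1)$, it follows that $2\kappa\sigma\le b_1$, a contradiction.

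\smallskip\noindent\emph{The case $\sigma=\infty$.}
Fix $\rho>2$ and $T>\max E$ with $\rho^2T<R^2$. Let $\varepsilon_n=\sup_{k\ge n}|d_k|^{1/k}$. Then $\lim_n\varepsilon_n\rho^2T<1$, and $n\varepsilon_n\to\infty$ along some sequence of even $n$. For each large $n$ in this sequence choose $k\ge n$ with $|d_k|^{1/k}\ge\varepsilon_n/2$, and put
\[ j=\nu_k~,\qquad X=j\varepsilon_n~. \]
Since $n$ is even, we have $j\ge n$, and hence $X\to\infty$. By Lemma~\ref{l:bounds}(ii),
\[ \sup_{|t|\le T}|A_j(t)|\le C^{j+1}j!\sum_{l\ge j}(\varepsilon_n\rho^2)^lT^{l-j}\le(CX)^j~. \]
By Lemma~\ref{l:bounds}(iv), the coefficient of $t^{k-j}$ in $A_j$, where $k-j\in\{0,1\}$, has modulus at least $(\varepsilon_n/2)^kc^kk!\ge(c'X)^j$. Now \eqref{eq:two}, \eqref{eq:onE} and Cauchy's inequality on $|t|=T/2$ yield
\[ (c'X)^j\le Cb^{\omega j}(CX)^{(1-\omega)j}~. \]
Thus $X$ stays bounded, a contradiction. This proves Theorem~\ref{t:radius}.\qed

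\begin{rmk}
Exceptional dilations do occur. For $\beta=2$ the $2n+1$ polynomials $m_n,\dots,m_{3n}$ are even and of degree at most $3n$, so they satisfy a non-trivial relation $\sum_kd_km_k=0$. For each $n=4^i$, $i\ge1$, scale such a relation so that $\max_k(k!\,|d_k|)^{1/k}=i$. Together these blocks define an entire function $f=\sum d_kz^{2k}$ with $\sigma_f=\infty$ and $\alpha_j(f)=0$ for all $j$.
\end{rmk}

\section{Proof of Theorem \ref{t:converse}}\label{s:converse}

Assume (a). When $(a,r)$ ranges over a compact set, the functions $f(a+rz)$ obey a common bound $Ce^{C|z|^2}$. By Cauchy's inequality, \eqref{eq:absolute} holds uniformly for them with some fixed $h$, and (b) follows. Clearly (b) implies (c).

For the other direction we cannot use the $\alpha_j$ at first, since $f$ is only measurable. We use divided differences in $1/N$ instead. (Interpolation in $1/N$ is also central to \cite{CGV}, where it serves a different purpose.)

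\subsection{Divided differences}

For $k\ge1$ take the nodes $y_i=1/(k+i)$, $0\le i\le\nu_k$, and put
\[ q_k=\sum_{i=0}^{\nu_k}w_i\,p_{k+i}~,\qquad w_i=\prod_{l\ne i}\frac1{y_i-y_l}~,\qquad D_k(a,r)=\int f(a+rx)q_k(x)\dd x~. \]
Since $|y_i-y_l|\ge|i-l|/(4k^2)$, we have $\sum_i|w_i|\le(8k^2)^{\nu_k}/\nu_k!\le(Ck)^k$. Hence, for some $c_0>0$,
\begin{equation}\label{eq:q}
\int e^{c_0kx^2}|q_k(x)|\dd x\le(Ck)^k~,\qquad\Big|\int x^{2k}q_k(x)\dd x\Big|=|m_{k,\nu_k}|\ge c^kk!~.
\end{equation}
The first bound follows from Lemma~\ref{l:tail}. The second holds because the divided difference of order $\nu_k$ of $m_k$ is its leading coefficient.

\begin{Lemma}\label{l:small}
Assume \textup{(b)}, or assume \textup{(c)} with $\beta$ an even integer. Then there is an interval $J=[r_0,r_1]$, $0<r_0<r_1$, such that
\begin{equation}\label{eq:small}
\sup_{|a|\le L,\ r\in J}|D_k(a,r)|^{1/k}=o(k)\qquad\text{for every }L~.
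\end{equation}
\end{Lemma}

\begin{proof}
Suppose that $\Phi_N(a,r)=F(1/N)$ for $N\ge k\ge2/\delta$, where $F$ is holomorphic and bounded by $B$ in $|h|\le\delta$. Then
\begin{equation}\label{eq:hermite}
|D_k(a,r)|=\Big|\frac1{2\pi i}\oint_{|h|=\delta}\frac{F(h)\dd h}{\prod_l(h-y_l)}\Big|\le2B(2/\delta)^{\nu_k}~.
\end{equation}
This settles the case (b).

Now let $\beta$ be even, and let (c) hold on a closed rectangle. We have $p_N(x)=e^{-\beta Nx^2/4}\Pi_N(x)$, where $\Pi_N$ is a polynomial of degree $\beta(N-1)$ with $\int_{-1}^1|\Pi_N|\le e^{\beta N/4}$. Expanding $\Pi_N$ in Legendre polynomials gives $|\Pi_N(z)|\le C^N(1+|z|)^{\beta N}$. Hence $|p_N(z)|\le C^Ne^{-\beta N(\Re z)^2/8}$ in every horizontal strip. It follows that for large $N$,
\[ \Phi_N(a,r)=\frac1r\int f(y)\,p_N\Big(\frac{y-a}r\Big)\dd y \]
is jointly continuous, entire in $a$, and bounded by $C_L^N$ for complex $|a|\le2L$, uniformly for the values of $r$ in our rectangle. So $|D_k(a,r)|\le(C_Lk)^k$ there.

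By \eqref{eq:hermite}, the closed sets $\{(a,r):|D_k(a,r)|\le n^k\text{ for all }k\ge n\}$, with $n$ large, cover the rectangle. By Baire's theorem one of them contains a smaller rectangle $I\times J$. Apply \eqref{eq:two} in the variable $a$, with $E=I$ and $L$ large. For $|a|\le L$, $r\in J$ and $k\ge n$ we get $|D_k(a,r)|^{1/k}\le n^\omega(C_Lk)^{1-\omega}$.
\end{proof}

\subsection{Analytic continuation of the test function}

\begin{Lemma}\label{l:entire}
If \eqref{eq:small} holds, then $f$ agrees almost everywhere with an entire function.
\end{Lemma}

\begin{proof}
We smooth $f$ by a Gaussian of variance about $1/k$, and continue the bound \eqref{eq:small} from $r\in J$ to $r=0$.

Fix $R>0$, and let $L\ge2R$ be a large parameter. In this proof $X\lesssim Y$ means that $X\le C^kY$ for all $k\ge k(L)$, where $C$ \emph{does not depend on} $L$. The constants $c_1,c_2,c_3$ below do not depend on $L$ either.

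Let $g=f$ on $[-2L,2L]$ and $g=0$ elsewhere, so that $\|g\|_\infty\lesssim1$. Define $D_k^g$ like $D_k$, with $g$ in place of $f$. By \eqref{eq:q}, $|D_k^g|\lesssim k^k$ everywhere. If $|a|\le L$, $r\in J$ and $|a+rx|>2L$, then $|x|>L/r_1$ and $|a+rx|\le2r_1|x|$. For large $k$ this gives
\[ |f(a+rx)|\le Ce^{c_0kx^2/2}\le Ce^{c_0kx^2}e^{-c_0kL^2/(2r_1^2)}~. \]
Together with \eqref{eq:q} and \eqref{eq:small}, this shows that for some $0<c_1\le\frac18$,
\begin{equation}\label{eq:Dg}
|D_k^g(a,r)|\lesssim k^ke^{-c_1kL^2}~,\qquad|a|\le L~,\quad r\in J~.
\end{equation}

Let $g_\tau$ be the convolution of $g$ with the centred Gaussian density of variance $\tau$, and let $\frac1{k+1}\le\tau\le\frac1k$. Then $g_\tau$ is entire, and
\begin{equation}\label{eq:gtau}
|g_\tau(z)|\le\|g\|_\infty e^{k(\Im z)^2}~.
\end{equation}
Fix $a\in[-R,R]$ and consider $F(r)=\int g_\tau(a+rx)q_k(x)\dd x$. By \eqref{eq:q} and \eqref{eq:gtau}, $F$ is holomorphic in the strip $|\Im r|<\sqrt{c_0}$, and $|F|\lesssim k^k$ there. For $r\in J$, the number $F(r)$ is the Gaussian average of $D_k^g(\cdot,r)$ around $a$. This Gaussian has mass at most $2e^{-kL^2/8}$ outside $[-L,L]$, so \eqref{eq:Dg} gives $|F|\lesssim k^ke^{-c_1kL^2}$ on $J$. By \eqref{eq:two}, $|F|\lesssim k^ke^{-c_2kL^2}$ on the disc $|r|\le\sqrt{c_0}/2$.

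The coefficient of $r^{2k}$ in $F$ is $g_\tau^{(2k)}(a)\,m_{k,\nu_k}/(2k)!$. Cauchy's inequality and \eqref{eq:q} therefore give $|g_\tau^{(2k)}(a)|\lesssim k^{2k}e^{-c_2kL^2}$. In terms of
\[ T_i(\tau,z)=\frac{(-\tau/2)^i}{i!}\,g_\tau^{(2i)}(z)~, \]
this says that $|T_k(\tau,\cdot)|\lesssim e^{-c_2kL^2}$ on $[-R,R]$. By \eqref{eq:gtau} and Cauchy's inequality, $|T_k(\tau,z)|\lesssim1$ for $|z|\le2R$. A second use of \eqref{eq:two} gives $|T_k(\tau,z)|\lesssim e^{-c_3kL^2}$ for $|z|\le R$. We now fix $L$ so large that, for all large $k$,
\begin{equation}\label{eq:Tk}
|T_k(\tau,z)|\le2^{-k}~,\qquad|z|\le R~,\quad\tfrac1{k+1}\le\tau\le\tfrac1k~.
\end{equation}

It remains to recover $g$. Put $S_k(z)=\sum_{i<k}T_i(\frac1k,z)$. The heat equation gives $\tau\partial_\tau T_i=iT_i-(i+1)T_{i+1}$, and hence
\[ S_{k+1}(z)-S_k(z)=T_k\big(\tfrac1{k+1},z\big)+k\int_{1/(k+1)}^{1/k}T_k(\tau,z)\,\frac{\mathrm d\tau}\tau~. \]
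By \eqref{eq:Tk}, the entire functions $S_k$ converge uniformly on $|z|\le R$. On the real line, $S_k$ is obtained from $g$ by the Fourier multiplier
\[ e^{-\xi^2/(2k)}\sum_{i<k}\frac1{i!}\Big(\frac{\xi^2}{2k}\Big)^i\in\big[e^{-\xi^2/(2k)},1\big]~, \]
so $S_k\to g$ in $L^2(\R)$. Thus $f$ agrees almost everywhere on $(-R,R)$ with a function holomorphic in $|z|<R$. Since $R$ is arbitrary, the lemma follows.
\end{proof}

We can now complete the proof of Theorem~\ref{t:converse}. Under either hypothesis of Lemma~\ref{l:small} we may take $f$ entire, and (c) holds on some rectangle $I\times J$. By Lemma~\ref{l:asymptotic}, the power series in (c) has coefficients $\alpha_j(f(a+r\,\cdot))$. Fix $a\in I$ and apply Theorem~\ref{t:radius} to the even part of $f(a+\cdot)$. This even part must have finite type, that is,
\[ |f^{(2k)}(a)|\le C_a^{k+1}k!\qquad\text{for all }k~. \]
By Baire's theorem, one constant serves for all $a$ in a subinterval of $I$. On that subinterval the inequality $\|\phi'\|_\infty\le C(\|\phi\|_\infty+\|\phi''\|_\infty)$, applied to $\phi=f^{(2k)}$, gives $|f^{(2k+1)}(a)|\le C^{k+1}k!$ as well. By \eqref{eq:type}, $f(a+\cdot)$ has finite type, and so does $f$.\qed

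\section{Proof of Theorem \ref{t:potential}}\label{s:potential}

We first derive a linear recursion for the moments. We then show that, if the expansions converged, this recursion would contradict a lower bound proved in Appendix~\ref{a:TR}.

\subsection{Differential equation for $p_N^V$}

For $V=x^2/2$, the next lemma reduces to the recursion of Harer and Zagier \cite{HZ}, and equation \eqref{eq:ode} to that of G\"otze and Tikhomirov \cite{GT}.

\begin{Lemma}\label{l:recursion}
Let $\ell=6d-8$. There are bounded sequences $c_{i,e}(N)$, equal to zero when $e\ge2$ and $i<2d$, such that
\begin{equation}\label{eq:recursion}
(k+d)\,\mu_k(N)=\sum_{i=1}^\ell\sum_{e=0}^3c_{i,e}(N)\,k^e\,\mu_{k-i}(N)~,\qquad k\ge\ell~.
\end{equation}
\end{Lemma}

\begin{proof}
Put $h=1/N$ and $n=d-1$, and let $\gamma$ be the leading coefficient of $V'$. Let $\pi_j$ be the orthonormal polynomials for the weight $e^{-NV}$, and set
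\[ \phi=\pi_Ne^{-NV/2}~,\qquad\psi=\pi_{N-1}e^{-NV/2}~,\qquad a_N=\int x\phi\psi\dd x~. \]
Write $\langle F\rangle(x)=a_N\int\frac{V'(x)-V'(y)}{x-y}F(y)\dd y$. The Christoffel--Darboux formula and the standard differentiation formulas (see \cite{TW}) state that $p:=p_N^V=ha_N(\phi'\psi-\phi\psi')$ and
\[ h\binom{\phi}{\psi}'=D\binom\phi\psi~,\qquad
D=\begin{pmatrix}-\frac12V'-\langle\phi\psi\rangle&\langle\phi^2\rangle\\[2pt]-\langle\psi^2\rangle&\frac12V'+\langle\phi\psi\rangle\end{pmatrix}. \]
Integration by parts gives
\[ \int xV'\pi_j^2e^{-NV}\dd x=\frac{2j+1}N~,\qquad a_N\int V'\phi\psi\dd x=1~. \]
By the first identity, $\int x^d(\phi^2+\psi^2)\dd x$ is bounded in $N$. Hence so are $a_N$, $1/a_N$ and the coefficients of the matrix polynomial $D$.

Let $Z=a_N\binom\phi\psi(\psi,-\phi)$. Then $p=\Tr(DZ)$ and $hZ'=[D,Z]$. Since $D$ is traceless, $D^2=Q\cdot\mathrm{Id}$ with $Q=-\det D=\frac14\gamma^2x^{2n}+\cdots$. Put
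\[ G=[D',D]~,\qquad Y=G+hD''~,\qquad H=2hG'+h^2D'''~. \]
From $DD'+D'D=Q'\cdot\mathrm{Id}$ we get $[G,D]=4QD'-2Q'D$. Differentiating $p$ three times, we find
\[ p'=\Tr(D'Z)~,\qquad hp''=\Tr(YZ)~,\qquad h^2p'''-4Qp'+2Q'p=\Tr(HZ)~. \]
The form $\{X_1,X_2,X_3\}=\Tr([X_1,X_2]X_3)$ is alternating on the three-dimensional space of traceless matrices. Cramer's rule gives $\Delta H=\Delta_0D+\Delta_1D'+\Delta_2Y$, where
\[ \Delta=\{D,D',Y\},\quad\Delta_0=\{H,D',Y\},\quad\Delta_1=\{D,H,Y\},\quad\Delta_2=\{D,D',H\}. \]
Therefore
\begin{equation}\label{eq:ode}
\Delta\,(h^2p'''-4Qp'+2Q'p)=\Delta_0p+\Delta_1p'+h\Delta_2p''~.
\end{equation}

We now count degrees. The coefficient of $x^n$ in $D$ is $\frac\gamma2\operatorname{diag}(-1,1)$, and the coefficient of $x^{n-1}$ has off-diagonal entries $a_N\gamma$ and $-a_N\gamma$. Hence
\[ G=-a_N\gamma^2\begin{pmatrix}0&1\\1&0\end{pmatrix}x^{2n-2}+\cdots~,\qquad\Delta=-\Tr(GY)=-2a_N^2\gamma^4x^{4n-4}+\cdots~. \]
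Also $\deg Y\le2n-2$ and $\deg H\le2n-3$. So $\deg\Delta_0\le5n-6$ and $\deg\Delta_1\le5n-5$, while $\Delta_2=-\Tr(GH)$ has degree at most $4n-5$. Let $m=6n-4$. After division by $2a_N^2\gamma^6$, equation \eqref{eq:ode} reads $\sum_{e=0}^3R_e\,p^{(e)}=0$, where the polynomials $R_e$ have bounded coefficients and
\[ R_0=-nx^{m-1}+\cdots,\quad R_1=x^m+\cdots,\quad\deg R_2\le m-2n-1,\quad\deg R_3\le m-2n. \]
For $k\ge m+2=\ell$, multiply by $x^{k-m+1}$ and integrate by parts. The leading terms of $R_0$ and $R_1$ give $-(k+d)\mu_k$. Their other terms give lower moments, with coefficients of degree at most one in $k$. The terms of $R_2$ and $R_3$ give moments of order at most $k-2n-2=k-2d$, with coefficients of degree at most three in $k$. No moment of order below $k-\ell$ appears.
\end{proof}

\subsection{Divergence}

Suppose that the series $\hat\mu_k(h)=\sum_g\mu_{k,g}h^{2g}$ has a positive radius of convergence for every $k\ge k_0$, where $k_0\ge1$. We know nothing about the convergence of expansions of the $c_{i,e}(N)$. However, \eqref{eq:recursion} is linear in them, and this allows us to replace them by convergent series.

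Let $\mathcal A$ be the algebra of complex sequences of at most polynomial growth, modulo the sequences which are $O(N^{-j})$ for every $j$. Let $\mathcal K$ be the field of germs of meromorphic functions at $0$. The map $F\mapsto(F(1/N))_N$ is a unital ring homomorphism $\mathcal K\to\mathcal A$. It is therefore an embedding, and it makes $\mathcal A$ a vector space over $\mathcal K$. Choose a $\mathcal K$-linear map $\Lambda\colon\mathcal A\to\mathcal K$ with $\Lambda(1)=1$. By \eqref{eq:Vseries}, for $k\ge k_0$ the class of $(\mu_k(N))_N$ is the image of $\hat\mu_k\in\mathcal K$. Applying $\Lambda$ to \eqref{eq:recursion}, we obtain
\[ (k+d)\,\hat\mu_k=\sum_{i=1}^\ell\sum_{e=0}^3\Lambda(c_{i,e})\,k^e\,\hat\mu_{k-i}~,\qquad k\ge k_0+\ell~. \]

Choose $\delta>0$ so that the finitely many germs $\Lambda(c_{i,e})$ and $\hat\mu_{k_0},\dots,\hat\mu_{k_0+\ell-1}$ are holomorphic in $0<|h|\le\delta$. By induction, every $\hat\mu_k$ with $k\ge k_0$ is holomorphic there, and hence in the full disc. The maxima $y_k=\max_{|h|=\delta}|\hat\mu_k(h)|$ satisfy
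\[ y_k\le C\sum_{i=1}^\ell y_{k-i}+Ck^2\sum_{i=2d}^\ell y_{k-i}~,\qquad k\ge k_0+\ell~. \]
Since $k^2(k-i)^{(k-i)/d}\le k^{k/d}$ for $i\ge2d$, induction gives $y_k\le B^kk^{k/d}$ for a large $B$. By Cauchy's inequality $|\mu_{k,g}|\le\delta^{-2g}y_k$, so
\[ \max_{k_0\le k\le6g+2k_0}|\mu_{k,g}|\le C^gg^{6g/d}~,\qquad g\ge1~. \]
By Lemma~\ref{l:lower} below, the left-hand side is at least $c^gg^{2g}$. For $d\ge4$ these bounds are incompatible as $g\to\infty$. This proves Theorem~\ref{t:potential}.\qed

\begin{appendices}

\section{The topological recursion near the edge}\label{a:TR}

We use the following known facts about a one-cut regular potential $V$. By \cite[Proposition 1.1]{BG}, the joint cumulant of $\Tr(x_i-X)^{-1}$, $1\le i\le n$, has an asymptotic expansion $\sum_gN^{2-2g-n}W_{g,n}(x_1,\dots,x_n)$, with coefficients holomorphic for $x_i\notin[-2,2]$. Contour integration gives \eqref{eq:Vseries}, with
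\begin{equation}\label{eq:W}
W_{g,1}(x)=\sum_{k\ge0}\mu_{k,g}\,x^{-k-1}~.
\end{equation}
For this step one first confines the eigenvalues to $[-3,3]$. By \cite[Proposition 2.1]{BG} and the Cauchy--Schwarz inequality, this changes each moment by an exponentially small amount. (The moments are bounded in $N$, since integration by parts gives $\int x^{2l+1}V'p_N^V\le(2l+1)\int x^{2l}p_N^V$.)

The $W_{g,n}$ are computed by Eynard's recursion \cite{Ey1,BG}, which in the one-cut case reads as follows. Put $U_{g,n}=W_{g,n}\prod_i\sqrt{x_i^2-4}$ for $2g-2+n>0$. Adopt the conventions $U_{0,1}=0$, $U_{-1,n}=0$ and
\[ U_{0,2}(x,y)=\frac{xy-4}{2(x-y)^2}~,\qquad U_{0,2}(x,x)=\frac1{x^2-4}~. \]
Let $I=\{1,\dots,n\}$, and let $\operatorname{PP}$ denote the sum of the principal parts at $x=\pm2$. For $2g+n\ge2$,
\begin{equation}\label{eq:TR}
U_{g,n+1}(x,x_I)=\operatorname{PP}\frac{U_{g-1,n+2}(x,x,x_I)+\sum U_{g_1,|I_1|+1}(x,x_{I_1})\,U_{g_2,|I_2|+1}(x,x_{I_2})}{M(x)(x^2-4)}~,
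\end{equation}
where the sum is over $g_1+g_2=g$ and $I_1\sqcup I_2=I$.

The factorial growth in the next lemma is the familiar behaviour at a soft edge (compare \cite{BEG}). We give a direct proof.

\begin{Lemma}\label{l:edge}
For $g\ge1$, the function $(x^2-4)^{3g-1/2}\,W_{g,1}(x)$ is a polynomial, and its value at $x=2$ is at least $c^gg^{2g}$.
\end{Lemma}

\begin{proof}
Give a monomial $\prod_i(x_i-e_i)^{-k_i}$, with $e_i=\pm2$ and $k_i\in\mathbb Z$, the weight $\sum_ik_i$. We claim that for $2g-2+n>0$, $U_{g,n}$ is a finite combination of such monomials with all $k_i\ge1$ and weight at most $3g-3+2n$.

To see this, expand the fraction in \eqref{eq:TR} in powers of $\xi=x-e$, where $e=\pm2$. With $\eta=y-e$ we have
\[ U_{0,2}(x,y)=\frac{e(\xi+\eta)+\xi\eta}{2(\eta-\xi)^2}~, \]
whose expansion has weight at most $1$. The same is true of $U_{0,2}(x,x)$ and of $1/(M(x)(x^2-4))$. Expanding a pole at $x=-e$ in powers of $\xi$ strictly lowers the weight. The claim now follows by induction on $2g+n$.

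Let $u_{g,n}$ be the part of $U_{g,n}$ of weight exactly $3g-3+2n$ with all $e_i=2$. These parts satisfy \eqref{eq:TR} with the principal part at $2$ only, and with $1/(M(x)(x^2-4))$ replaced by $\theta/\xi$, where $\theta=1/(4M(2))>0$. The initial data are
\[ u_{0,2}(\xi,\eta)=\sum_{l\ge0}(2l+1)\xi^l\eta^{-l-1}~,\qquad u_{0,2}(\xi,\xi)=\frac1{4\xi}~. \]
So all the $u_{g,n}$ have non-negative coefficients. Write $u_{g,1}=w_g\xi^{1-3g}$; then $w_1=\theta/4$. Discarding terms in the recursion, we get
\[ u_{g,2}(\xi,\eta)\succeq2\theta w_g\sum_{l=0}^{3g-1}(2l+1)\xi^{l-3g}\eta^{-l-1}~,\qquad u_{g+1,1}(\xi)\succeq\frac\theta\xi\,u_{g,2}(\xi,\xi)~. \]
Hence $w_{g+1}\ge18\theta^2g^2w_g$, and $w_g\ge c^gg^{2g}$. By the claim, $(x^2-4)^{3g-1}U_{g,1}$ is a polynomial, and its value at $2$ is $4^{3g-1}w_g$.
\end{proof}

\begin{Lemma}\label{l:lower}
For every $k_0\ge0$ there is $c>0$ such that
\[ \max_{k_0\le k\le6g+2k_0}|\mu_{k,g}|\ge c^gg^{2g}~,\qquad g\ge1~. \]
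\end{Lemma}

\begin{proof}
Let $s=3g+k_0-\frac12$ and
\[ \Pi(x)=(x^2-4)^s\,\frac{\mathrm d^{k_0}}{\mathrm dx^{k_0}}\big(x^{k_0}W_{g,1}(x)\big)~. \]
The derivative of $P(x)(x^2-4)^{-t}$ is $\big((x^2-4)P'-2txP\big)(x^2-4)^{-t-1}$. So by Lemma~\ref{l:edge}, $\Pi$ is a polynomial and $|\Pi(2)|\ge c^gg^{2g}$. On the other hand, for large $|x|$ formula \eqref{eq:W} gives
\[ \Pi(x)=(-1)^{k_0}\sum_{l\ge0}\sum_{k\ge k_0}\binom sl(-4)^l\frac{k!}{(k-k_0)!}\,\mu_{k,g}\,x^{2s-2l-k-1}~. \]
The negative powers of $x$ cancel, so we may keep only the terms with $k+2l\le2s-1$. Evaluating this finite sum at $x=2$, we find $|\Pi(2)|\le C^g\max_{k_0\le k\le6g+2k_0}|\mu_{k,g}|$.
\end{proof}

\end{appendices}

\end{document}
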